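\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bk}{\Bbbk}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\sVec}{\mathbf{sVec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
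\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{Minimal nondegenerate extensions by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short $1$-categorical proof of the theorem of Johnson-Freyd and Reutter that a slightly degenerate braided fusion category $\cB$ has a minimal nondegenerate extension.

The extension is cut out of the Drinfel'd centre. It is $\cB\oplus\cX$, where $\cX$ is a self-dual indecomposable $\cB$-module summand of $\cZ(\cB)$, and the product of two objects of $\cX$ is truncated to its largest summand in $\cB$. The pentagon axiom is a Temperley--Lieb relation, and the half twist on three strands interchanges the two hexagon axioms. Ribbon structures extend along the construction, so super-modular categories have minimal modular extensions whether or not they are pseudo-unitary.
\end{abstract}

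\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and statement of the main result}

The ground field $\bk$ is algebraically closed of characteristic zero. For an inclusion $\cB\subset\cM$ of braided fusion categories, the \emph{centralizer} $\cZ_2(\cB\subset\cM)$ consists of the objects of $\cM$ whose double braiding with every object of $\cB$ is trivial. The \emph{M\"uger centre} of $\cB$ is $\cZ_2(\cB):=\cZ_2(\cB\subset\cB)$. One calls $\cB$ \emph{nondegenerate} if $\cZ_2(\cB)\cong\mathbf{Vec}$, and \emph{slightly degenerate} if $\cZ_2(\cB)\cong\sVec$. In the second case we write $e$ for the transparent simple object other than the unit $I$; thus $e\otimes e\cong I$ and $\beta_{e,e}=-\id$. An inclusion $\cB\subset\cM$ is a \emph{minimal nondegenerate extension} if $\cM$ is nondegenerate and $\cZ_2(\cB\subset\cM)=\cZ_2(\cB)$.

The existence of such extensions was asked by M\"uger \cite{Mue03a}. It fails in general, and \cite{GV} describes the obstructions. The slightly degenerate case was posed in \cite[Question~5.15]{DNO} and \cite[Conjecture~3.9]{BGH}, settled for weakly group-theoretical categories in \cite{OY}, and then settled in full by Johnson-Freyd and Reutter \cite{JR}.

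\begin{mainthm}[\cite{JR}]
Let $\cB$ be a slightly degenerate braided fusion category over $\bk$. Then $\cB$ has a minimal nondegenerate extension.
\end{mainthm}

The proof in \cite{JR} studies the Drinfel'd centre of the fusion $2$-category of $\cB$-modules. It locates an obstruction in $\mathrm H^5(K(\bZ_2,2);\bk^\times)$ and shows that it vanishes by evaluating a Klein bottle invariant. A second route, in \cite[Remark~1.2]{JR}, passes through the extension theory of \cite{DN} and needs the same evaluation. The proof below uses no $2$-categories, no cohomology and no classification of graded extensions. We write down the tensor product, associator and braiding of the extension, and check the axioms.

\subsection{Outline of the proof}\label{sec:outline}

Suppose that $\cB$ lies in a braided fusion category $\cN$, and let $\cX\neq\cB$ be an indecomposable $\cB$-module summand of $\cN$ which is closed under duals. Write $n_\cB$ for the largest summand of $n\in\cN$ belonging to $\cB$. On $\cM:=\cB\oplus\cX$ we keep the tensor product of $\cN$, except that for $x,y\in\cX$ we set
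\[ x*y:=(x\otimes y)_\cB . \]
For $x,y,z\in\cX$, both $(x*y)*z$ and $x*(y*z)$ are summands of $x\otimes y\otimes z$. The associator is a scalar $\lambda$ times the projection from the first to the second. The braiding is that of $\cN$, multiplied by a scalar $\mu$ when both objects are in $\cX$. In Section~\ref{sec:components} we prove a version of Schur's lemma which turns each axiom into one scalar equation, and we solve these equations (Theorem~\ref{thm:truncation}).

The result is a minimal nondegenerate extension as soon as the double braiding of $e$ with $\cX$ is $-1$. In Section~\ref{sec:proof} a trace computation finds such an $\cX$ in $\cN=\cZ(\cB)$.

Several ingredients have appeared before. Jones, Morrison, Nikshych and Rowell \cite[\S5]{JMNR} showed that the part of $\cZ(\cB)$ which braids nontrivially with $e$ factors into invertible module categories, and asked whether $\cB$ plus such a factor can be made into a minimal extension. The same underlying category is used in \cite[Remark~1.2]{JR}. Lemma~\ref{lem:scalar} is an elementary counterpart of the invertibility theorem of \cite{JY}. The count in Proposition~\ref{prop:count}, and the idea of deriving it from the $S$-matrix, come from \cite[\S3.7]{JR}, where the $S$-matrix argument appears in the closing remark. We prove the count in full. The projections that we use behave like those of Jones \cite{Jones}. The new step is Theorem~\ref{thm:truncation}, which shows that one self-dual summand already yields the extension.

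\subsection{Minimal modular extensions}

Minimal \emph{modular} extensions are obtained in \cite[\S1.3]{JR} for pseudo-unitary categories, and the general case is left open there. Our formulas settle it.

\begin{corollary}
Let $\cB$ be a slightly degenerate braided fusion category with a ribbon structure $\theta$. Then $\theta$ extends to a minimal nondegenerate extension of $\cB$. In particular, every super-modular category has a minimal modular extension.
\end{corollary}

\begin{proof}
The spherical structure of $\cB$ lifts to $\cZ(\cB)$ \cite{Mue03b}, so $\theta$ extends to a ribbon structure on $\cZ(\cB)$. Let $\cM=\cB\oplus\cX$ be the extension constructed in \S\ref{sec:last}. Put $\theta^\cM=\theta$ on $\cB$ and $\theta^\cM=\mu^{-1}\theta$ on $\cX$. For two objects of $\cX$, the double braiding of $\cM$ is $\mu^2$ times that of $\cZ(\cB)$, which cancels the two factors $\mu^{-1}$ in the balancing identity. For other pairs the double braiding is unchanged, and both sides of the identity acquire the same power of $\mu$. Finally, $\theta^\cM$ takes the same value on a simple object and on its dual, because $\theta$ does.
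\end{proof}

\section{Components and truncation}\label{sec:components}

\subsection{Conventions}

Throughout this section, $\cN$ is a braided fusion category and $\cB\subset\cN$ is a slightly degenerate fusion subcategory. We take $\cN$ to be strict, write $xy$ for $x\otimes y$, and identify direct summands with their idempotents. Duals come with maps $\ev_x:xx^*\to I$ and $\coev_x:I\to x^*x$. In a fusion category $x^{**}\cong x$, and for simple $x$ the unit occurs exactly once in each of $xx^*$ and $x^*x$. No pivotal structure is assumed. The double braiding $m_{x,y}:=\beta_{y,x}\beta_{x,y}$ satisfies
\begin{equation}\label{eq:monodromy}
m_{xy,z}=(\id_x\otimes\beta_{z,y})(m_{x,z}\otimes\id_y)(\id_x\otimes\beta_{y,z}).
\end{equation}

Call simple objects $z,z'\in\cN$ equivalent if $z'$ is a summand of $bz$ for some $b\in\cB$. The full additive subcategory spanned by an equivalence class is a \emph{component} of $\cN$. These are the indecomposable $\cB$-module summands of $\cN$, and $\cB$ is one of them. A component $\cX$ is stable under tensoring with $\cB$ on either side, and the duals of its objects form a component $\cX^*$. We call $\cX$ \emph{self-dual} if $\cX^*=\cX$.

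Let $\pi_n\in\End(n)$ be the projection onto $n_\cB$ along the other components. It is natural in $n$, and
\begin{equation}\label{eq:pi}
\pi_{bnb'}=\id_b\otimes\pi_n\otimes\id_{b'}\qquad(b,b'\in\cB).
\end{equation}

For the rest of this section we fix a self-dual component $\cX\neq\cB$. We need one theorem from the literature.

\begin{itemize}
\item[(A)] The category of module functors between two finite semisimple module categories over a fusion category is semisimple \cite[Theorem~2.18]{ENO}.
\end{itemize}

\subsection{Schur's lemma for a component}

The first lemma says that $b\mapsto b\otimes(-)$ embeds $\cB$ fully faithfully into the category of right $\cB$-module endofunctors of $\cX$.

\begin{lemma}\label{lem:scalar}
Let $b,b'\in\cB$. Suppose that $t_z:bz\to b'z$ is natural in $z\in\cX$, and that $t_{za}=t_z\otimes\id_a$ for all $a\in\cB$. Then there is a unique $f:b\to b'$ such that $t_z=f\otimes\id_z$ for all $z$.
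\end{lemma}

\begin{proof}
Uniqueness holds because tensoring with a nonzero object is faithful. Use duality to move $b$ to the target, and decompose $b^*b'$ into simples. This reduces us to a family $t_z:z\to bz$ with $b$ simple. If $b=I$, then $t$ acts by a scalar on each simple $z$, and by the same scalar on every summand of $za$. So $t$ is a single scalar on $\cX$. It remains to rule out $t\neq0$ when $b\not\cong I$. Suppose that $t_z\neq0$, with $z$ simple.

We first show that $b$ is transparent in $\cB$. Let $a\in\cB$. Naturality of $m$, and then of $t$, gives
\[ m_{bz,a}(t_z\otimes\id_a)=(t_z\otimes\id_a)\,m_{z,a}=(\id_b\otimes m_{z,a})(t_z\otimes\id_a). \]
By \eqref{eq:monodromy}, this says that $(m_{b,a}\otimes\id_z)u=u$, where $u:=(\id_b\otimes\beta_{z,a})(t_z\otimes\id_a)$. Hence $m_{b,a}$ fixes the mate $zaz^*\to ba$ of $u$. This mate equals $(\tilde t\otimes\id_a)(\id_z\otimes\beta_{z^*,a}^{-1})$, where $\tilde t:zz^*\to b$ is the mate of $t_z$. Since $\tilde t\neq 0$ and $b$ is simple, both mates are epimorphisms. Thus $m_{b,a}=\id$.

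We may therefore take $b=e$. Then $t_z:z\to ez$ is an isomorphism, and so is $v:=\beta_{e,z}t_z:z\to ze$. Naturality of $t$ with respect to $v$, followed by naturality of $\beta$, gives
\[ (\id_e\otimes v)t_z=(t_z\otimes\id_e)\beta_{e,z}t_z=\beta_{e,ez}(\id_e\otimes t_z)t_z=-(\id_e\otimes v)t_z , \]
where the last step uses $\beta_{e,e}=-\id$. This is impossible for an isomorphism.
\end{proof}

\begin{definition}
A family $h_{x,y,z}\in\End(xyz)$, natural in $x,y,z\in\cX$, is \emph{admissible} if for all $b\in\cB$,
\[ h_{bx,y,z}=\id_b\otimes h_{x,y,z},\qquad h_{x,yb,z}=h_{x,y,bz},\qquad h_{x,y,zb}=h_{x,y,z}\otimes\id_b . \]
\end{definition}

Admissible families form an algebra. By \eqref{eq:pi}, it contains the idempotents
\[ p_1:=\pi_{xy}\otimes\id_z,\qquad p_2:=\id_x\otimes\pi_{yz}. \]
Note that $p_1\neq0$ when $y\neq0$ and $x=z=y^*$.

\begin{lemma}\label{lem:schur}
If $h$ is admissible, then $p_1hp_1$ is a scalar multiple of $p_1$, with a scalar independent of $x,y,z$.
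\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:scalar} to the restriction of $p_1hp_1$ to $(xy)_\cB\,z$. We get $p_1hp_1=f_{x,y}\otimes\id_z$ for a unique $f_{x,y}\in\End(xy)$ supported on $(xy)_\cB$. By uniqueness and admissibility, $f$ is natural in $x$ and $y$, and
\[ f_{bx,y}=\id_b\otimes f_{x,y},\qquad f_{x,yb}=f_{x,y}\otimes\id_b . \]
Let $y$ be simple. Since $\Hom(I,y^*y)$ is a line, $f_{y^*,y}\,\coev_y=\gamma(y)\,\coev_y$ for a scalar $\gamma(y)$. Any morphism $i:b\to xy$ with $b\in\cB$ factors as $(\tilde\imath\otimes\id_y)(\id_b\otimes\coev_y)$, where $\tilde\imath:by^*\to x$ is its mate. Therefore
\[ f_{x,y}\,i=(\tilde\imath\otimes\id_y)\,f_{by^*,y}\,(\id_b\otimes\coev_y)=\gamma(y)\,i . \]
Taking $b=(xy)_\cB$ shows that $f_{x,y}=\gamma(y)\pi_{xy}$ for all $x$. It follows that $f_{x,yb}=\gamma(y)\pi_{xyb}$ for all $b\in\cB$, and hence that $\gamma(y')=\gamma(y)$ for every simple summand $y'$ of $yb$. Since $\cX$ is a single component, $\gamma$ is constant.
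\end{proof}

\begin{lemma}\label{lem:injective}
For all $x,y,z\in\cX$, the map $p_2$ is injective on $\im p_1$.
\end{lemma}

\begin{proof}
Fix $x$ and $y$. As $z$ varies, $p_2:(xy)_\cB\,z\to x\,(yz)_\cB$ is a morphism between right $\cB$-module endofunctors of $\cX$. By (A), its kernel is a direct summand of the functor $(xy)_\cB\otimes(-)$. By Lemma~\ref{lem:scalar}, the kernel is then $b\otimes(-)$ for a summand $i:b\hookrightarrow(xy)_\cB\subset xy$. Take $z=y^*$. Since $\ev_y\,\pi_{yy^*}=\ev_y$, we find
\[ (\id_x\otimes\ev_y)(i\otimes\id_{y^*})=(\id_x\otimes\ev_y)\,p_2\,(i\otimes\id_{y^*})=0 . \]
The left-hand side is the mate of $i$, so $b=0$.
\end{proof}

\subsection{The half twist and two relations}

On a product $xyz$ of three objects of $\cX$, put
\[ \sigma_1:=\beta_{x,y}\otimes\id_z,\qquad\sigma_2:=\id_x\otimes\beta_{y,z}. \]
In a word in the $p_i$ and $\sigma_i^{\pm1}$, each letter is evaluated on the permutation of $(x,y,z)$ that it receives. Naturality of $\pi$ and of $\beta$ gives
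\begin{equation}\label{eq:naturality}
\sigma_ip_i=p_i\sigma_i,\qquad \sigma_1\sigma_2\,p_1=p_2\,\sigma_1\sigma_2,\qquad \sigma_2\sigma_1\,p_2=p_1\,\sigma_2\sigma_1 .
\end{equation}
So the \emph{half twist} $\Delta:=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ satisfies $\Delta\sigma_i=\sigma_j\Delta$ and $\Delta p_i=p_j\Delta$ whenever $\{i,j\}=\{1,2\}$. Conjugating by $\Delta$, we see that \emph{a relation among these operators which holds for all triples remains true when the indices $1$ and $2$ are exchanged}.

\begin{proposition}\label{prop:relations}
There are scalars $\tau,\rho\in\bk^\times$ such that, for $\{i,j\}=\{1,2\}$ and all triples of objects of $\cX$,
\begin{align}
p_ip_jp_i&=\tau\,p_i, \label{eq:TL}\\
p_j\sigma_ip_jp_i&=\rho\,p_j\sigma_ip_i. \label{eq:hex}
\end{align}
\end{proposition}

\begin{proof}
Because of the half twist, it suffices to treat $(i,j)=(1,2)$. Lemma~\ref{lem:schur} gives \eqref{eq:TL} for some $\tau\in\bk$. By Lemma~\ref{lem:injective}, $p_2$ is injective on $\im p_1$. Conjugating by $\Delta$ shows that $p_1$ is injective on $\im p_2$. Hence $\tau\neq0$.

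Next we check that
\[ p_3:=\sigma_1^{-1}p_2\sigma_1=(\beta_{x,y}^{-1}\otimes\id_z)(\id_y\otimes\pi_{xz})(\beta_{x,y}\otimes\id_z) \]
is admissible. For the first condition, write $\beta_{bx,y}=(\beta_{b,y}\otimes\id_x)(\id_b\otimes\beta_{x,y})$. The map $\beta_{b,y}\otimes\id_{xz}$ intertwines $\id_{by}\otimes\pi_{xz}$ with $\id_{yb}\otimes\pi_{xz}=\id_y\otimes\pi_{bxz}$, as required. For the second, write $\beta_{x,yb}=(\id_y\otimes\beta_{x,b})(\beta_{x,y}\otimes\id_b)$. By naturality of $\pi$, the map $\beta_{x,b}\otimes\id_z$ intertwines $\pi_{xbz}$ with $\pi_{bxz}=\id_b\otimes\pi_{xz}$, as required. The third condition is immediate from \eqref{eq:pi}.

Lemma~\ref{lem:schur} now gives $p_1p_3p_2p_1=\rho\tau\,p_1$ for some $\rho\in\bk$. Multiply on the left by $p_3$, and use
\[ p_3p_1p_3=\sigma_1^{-1}p_2p_1p_2\sigma_1=\tau\,p_3 . \]
The result is $p_3p_2p_1=\rho\,p_3p_1$, and multiplying by $\sigma_1$ gives \eqref{eq:hex}. Finally, by \eqref{eq:naturality},
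\[ \sigma_2\,(p_2\sigma_1p_2p_1)=(p_2p_1)\,\sigma_2\sigma_1\,(p_2p_1), \]
and $\sigma_2\sigma_1$ carries $\im p_2$ isomorphically onto $\im p_1$. So this map is injective on $\im p_1$, and $\rho\neq0$.
\end{proof}

\subsection{The truncated tensor product}

Choose $\lambda,\mu\in\bk^\times$ with
\begin{equation}\label{eq:scalars}
\lambda^2\tau=1,\qquad \mu^2=\lambda\rho .
\end{equation}
Let $\cM:=\cB\oplus\cX$. Call the objects of $\cB$ \emph{even} and those of $\cX$ \emph{odd}. We define all structures on homogeneous objects and extend them additively. The tensor product and braiding are
\[ \bigl(x*y,\ \beta^\cM_{x,y}\bigr):=\begin{cases}\bigl((xy)_\cB,\ \mu\,\beta_{x,y}|_{(xy)_\cB}\bigr)&\text{if $x$ and $y$ are both odd,}\\[2pt] \bigl(xy,\ \beta_{x,y}\bigr)&\text{otherwise.}\end{cases} \]

Any bracketed $*$-product of homogeneous objects is a summand of their product in $\cN$. If at most one factor is odd, it is the whole product. If exactly two factors are odd, then by \eqref{eq:pi} it is the $\cB$-part of the whole product, whatever the bracketing. So we may define the associator $\alpha_{x,y,z}:(x*y)*z\to x*(y*z)$ to be the identity unless $x,y,z$ are all odd. In that case we put
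\[ \alpha_{x,y,z}:=\lambda\,p_2:\im p_1\longrightarrow\im p_2 . \]
By \eqref{eq:TL} and \eqref{eq:scalars}, this is invertible, with inverse $\lambda\,p_1$.

\begin{theorem}\label{thm:truncation}
With unit $I$, the data $(\cM,*,\alpha,\beta^\cM)$ form a $\bZ_2$-graded braided fusion category whose even part is $\cB$.
\end{theorem}

\begin{proof}
The maps $\alpha$ and $\beta^\cM$ are natural isomorphisms, and $I$ is a strict unit.

\emph{The pentagon.} Consider four homogeneous objects $w,x,y,z$. If at most two are odd, all five edges are identities.

Suppose that exactly three are odd. Absorb the even object into an odd neighbour. By \eqref{eq:pi}, the resulting idempotents $p_1,p_2$ do not depend on which neighbour is used. Each of the two paths around the pentagon then consists of identities together with one edge $\lambda p_2:\im p_1\to\im p_2$. So the paths agree.

Suppose that all four are odd. All five bracketings are summands of $(wxyz)_\cB$. Let $q_1,q_2,q_3$ be the restrictions to this object of
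\[ \pi_{wx}\otimes\id_{yz},\qquad\id_w\otimes\pi_{xy}\otimes\id_z,\qquad\id_{wx}\otimes\pi_{yz}. \]
By \eqref{eq:pi}, both $q_1$ and $q_3$ project onto $(wx)_\cB(yz)_\cB$, so $q_1=q_3$. Their image is each of $((w*x)*y)*z$, $(w*x)*(y*z)$ and $w*(x*(y*z))$, and the two-edge path is the identity. The other two bracketings equal $\im q_2$. The three-edge path is $\lambda q_2$, then an identity, then $\lambda q_3$. By \eqref{eq:TL}, its composite is
\[ \lambda^2q_3q_2q_1=\lambda^2q_1q_2q_1=\lambda^2\tau\,q_1=q_1 , \]
which is also the identity.

\emph{The hexagons.} If at most two of $x,y,z$ are odd, the associators are identities. Each hexagon is then a restriction of the corresponding hexagon of $\cN$, with the same power of $\mu$ on both sides. Suppose that all three are odd. The first hexagon,
\[ \alpha_{y,z,x}\;\beta^\cM_{x,y*z}\;\alpha_{x,y,z}=(\id_y*\beta^\cM_{x,z})\;\alpha_{y,x,z}\;(\beta^\cM_{x,y}*\id_z), \]
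reads
\[ \lambda^2\,p_2\sigma_2\sigma_1p_2p_1=\lambda\mu^2\,\sigma_2p_2\sigma_1p_1 . \]
Since $p_2$ commutes with $\sigma_2$, this follows from \eqref{eq:hex} and $\mu^2=\lambda\rho$. The second hexagon,
\[ \alpha^{-1}_{z,x,y}\;\beta^\cM_{x*y,z}\;\alpha^{-1}_{x,y,z}=(\beta^\cM_{x,z}*\id_y)\;\alpha^{-1}_{x,z,y}\;(\id_x*\beta^\cM_{y,z}), \]
reads
\[ \lambda^2\,p_1\sigma_1\sigma_2p_1p_2=\lambda\mu^2\,\sigma_1p_1\sigma_2p_2 . \]
This is the first one with the indices exchanged, so it holds as well.

\emph{Duals.} Even objects keep their duals. If $x$ is odd, then so is $x^*$. The map $\coev_x$ lands in $x^**x$, and $\ev_x$ factors through $x*x^*$. The projection contained in $\alpha^{\pm1}$ is absorbed by $\ev_x$, so both zigzag composites in $\cM$ equal $\lambda\cdot\id$. Hence $(\lambda^{-1}\ev_x,\coev_x)$ is a duality. Duals on the other side exist because $\cM$ is braided. Since $\cM$ is finite semisimple with simple unit, it is fusion.
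\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Now let $\cN=\cZ(\cB)$. The braiding of $\cB$ and its inverse give two fully faithful braided functors $\cB\to\cN$ and $\cB^\rev\to\cN$, both of which are sections of the forgetful functor $F:\cN\to\cB$. We denote their images by $\cB$ and $\cC$. These subcategories centralize each other, and they share the transparent object $e$. Components are taken with respect to $\cB$.

For a simple object $z\in\cN$, define $\varepsilon(z)\in\bk^\times$ by $m_{e,z}=\varepsilon(z)\,\id$, or equivalently $m_{z,e}=\varepsilon(z)\,\id$. By \eqref{eq:monodromy}, $\varepsilon(z)^2=1$, and $\varepsilon$ is constant on components. Following \cite{JR}, we call a component \emph{magnetic} if $\varepsilon=-1$ on it. We need to find a component that is both magnetic and self-dual.

\subsection{The \texorpdfstring{$S$}{S}-matrix and the components of \texorpdfstring{$\cZ(\cB)$}{Z(B)}}

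Let $w\in\cN$ be simple. Using the inclusion and projection of the summand $I\subset ww^*$, define a natural endomorphism $S_w$ of the identity functor by
\[ S_w(z):\quad z\longrightarrow zww^*\xrightarrow{\ m_{z,w}\otimes\id\ }zww^*\longrightarrow z . \]
For simple $z$, this is a scalar $s(z,w)$. These scalars form the normalized matrix $\tilde S$ of \cite[\S2.8.1]{DGNO}. Equivalently, $s(z,w)$ is the compression of $\id\otimes m_{z,w}\otimes\id$ to the summand $I\otimes I$ of $(z^*z)(ww^*)$. Conjugating this description by the half twist on four strands gives $s(z,w)=s(w,z)$, and transposing it gives $s(z,w)=s(w^*,z^*)$.

We use two standard facts about Drinfel'd centres.

\begin{itemize}
\item[(B)] The matrix $\tilde S$ of the centre of a fusion category is invertible \cite[Proposition~3.7 and Corollary~3.9]{DGNO}.
\item[(C)] Let $L\in\cZ(\cB)$ be the image of $I$ under the right adjoint of $F$. Then $F(L)\cong\bigoplus_{b\in\Irr\cB}bb^*$ \cite[Proposition~5.4]{ENO}.
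\end{itemize}

Here $\Irr$ denotes the set of isomorphism classes of simple objects. Let $V$ be the space of $\bk$-valued functions on the set of components of $\cN$. The following lemma is a case of \cite[Theorem~3.4 and Corollary~3.6]{DGNO}, together with two standard symmetries.

\begin{lemma}\label{lem:basis}
The functions $s_c:=s(-,c)$, for $c\in\Irr\cC$, are constant on components and form a basis of $V$. They satisfy
\[ s_c(\cX^*)=s_{c^*}(\cX),\qquad \varepsilon\cdot s_c=s_{ec}. \]
\end{lemma}

\begin{proof}
Since $c$ centralizes $\cB$, equation \eqref{eq:monodromy} gives $S_c(bz)=\id_b\otimes S_c(z)$ for $b\in\cB$. So $s_c\in V$. The first formula follows from the two symmetries of $s$. For the second, \eqref{eq:monodromy} gives $S_z(ec)=\varepsilon(z)\,\id_e\otimes S_z(c)$, so that $s(ec,z)=\varepsilon(z)s(c,z)$.

By (B), the $s_c$ are linearly independent. It remains to show that there are at most $|\Irr\cC|=|\Irr\cB|$ components. If $z$ is simple and $b:=F(z)$, then
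\[ \Hom_\cN(b^*z,L)=\Hom_\cB(b^*b,I)\neq0 . \]
Thus every component contains a summand of $L$. By (C), the number of components is therefore at most $\dim\End_\cN(L)=\dim\Hom_\cB(F(L),I)=|\Irr\cB|$.
\end{proof}

\subsection{Counting self-dual magnetic components}

\begin{proposition}[cf.\ {\cite[\S3.7]{JR}}]\label{prop:count}
The number of self-dual magnetic components of $\cZ(\cB)$ is half the number of self-dual simple objects of $\cB$. In particular, it is positive.
\end{proposition}

\begin{proof}
Define $T\in\End(V)$ by $(Tf)(\cX)=\bigl(1-\varepsilon(\cX^*)\bigr)f(\cX^*)$. In the basis of indicator functions, the trace of $T$ is twice the number of self-dual magnetic components. By Lemma~\ref{lem:basis} we have $Ts_c=s_{c^*}-s_{(ec)^*}$, and so
\[ \tr T=\#\{c\in\Irr\cC: c^*\cong c\}-\#\{c\in\Irr\cC: c^*\cong ec\}. \]
The second set is empty. To see this, consider the scalar $\eta(c):=\ev_c\,\beta_{c^*,c}\,\coev_c$, which depends only on the isomorphism class of $c$. It is nonzero for simple $c$, because $I$ occurs exactly once in $c^*c$. Transposing its definition gives $\eta(c^*)=\eta(c)$. Since $e$ is transparent in $\cC$, we also have $\eta(ec)=\eta(e)\eta(c)=-\eta(c)$. Hence $c^*\not\cong ec$.

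The two expressions for $\tr T$ agree as integers, because $\bk$ has characteristic zero. The first set contains $I$, and $\cC\cong\cB$ as fusion categories.
\end{proof}

\subsection{Conclusion}\label{sec:last}

By Proposition~\ref{prop:count}, we may choose a self-dual magnetic component $\cX$ of $\cZ(\cB)$. It differs from $\cB$, on which $\varepsilon=1$. Theorem~\ref{thm:truncation} makes $\cM=\cB\oplus\cX$ into a braided fusion category containing $\cB$. The braiding between an even and an odd object is that of $\cZ(\cB)$, so the double braiding of $e$ with every odd object is $-\id$.

Consequently no odd simple object centralizes $\cB$, and $\cZ_2(\cB\subset\cM)=\cZ_2(\cB)$. The M\"uger centre of $\cM$ lies in this centralizer, whose simple objects are $I$ and $e$. It does not contain $e$, because $\cX\neq0$. Hence $\cM$ is nondegenerate, and the Main Theorem is proved. \qed

\section{Outlook: comparison with obstruction theory}

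This section is commentary, and nothing above depends on it. In the Eilenberg--Mac\,Lane complex used in \cite[\S2.1]{DN}, the nonzero class of $\mathrm H^5(K(\bZ_2,2);\bk^\times)$ is detected by a combination of the pentagon defect and the two hexagon defects at the generator. The same three conditions appear in Theorem~\ref{thm:truncation}. Once $\lambda$ solves the pentagon, each hexagon prescribes a value of $\mu^2$, and the construction would fail if the two values differed. They agree because the objects of $\cX$ and their duals lie in one ambient braided category, whose half twist carries one hexagon to the other. This symmetry takes the place of the Klein bottle computation of \cite{JR}.

The argument addresses existence only. It does not recover the structure theory of braided fusion $2$-categories developed in \cite{JR}, and it need not produce all minimal nondegenerate extensions of $\cB$. For $\cB=\sVec$, for example, it produces only pointed ones.

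\end{document}
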